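# Detecting an odd hole by lexicographic search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Scott, Seymour and Spirkl proved that one can decide in time $O(n^9)$ whether an $n$-vertex graph has an odd hole. We give a short, self-contained proof. The algorithm is a single loop that guesses seven vertices and runs two graph searches. It does not test for pyramids or jewels, and its analysis does not use shortest odd holes.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. The parity of a path or cycle is the parity of its number of edges. We give a new proof of the main theorem of [3], in the form that also finds the hole.

**Theorem 1.** *There is an $O(n^9)$-time algorithm that, given an $n$-vertex graph, finds an odd hole or correctly reports that there is none.*

### Previous proofs

Chudnovsky, Cornuéjols, Liu, Seymour and Vušković [1] showed how to test whether a graph or its complement has an odd hole. Chudnovsky, Scott, Seymour and Spirkl [3] then solved the problem for the graph alone. Their proof imports five results from [1]:

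- a test for pyramids;
- a test for jewels;
- a theorem on rerouting a clean shortest odd hole along shortest paths;
- a test for clean shortest odd holes;
- a theorem on stable sets of major vertices.

It adds a "heavy edge" theorem and a new cleaning procedure to obtain time $O(n^{12})$. It reaches $O(n^9)$ with separate algorithms for six types of shortest odd hole.

Lai, Lu and Thorup [7] improved the time to $O(n^8)$. Chiu, Lai and Lu [4] improved it to $O(n^7)$, the best bound I know of. Both keep the above framework, and both use a three-in-a-tree algorithm to handle pyramids. I know of no earlier proof outside this framework.

### What is new

The contribution is a simpler proof, not a faster algorithm. None of the results above is assumed, and no other theorem is imported. Two choices replace the theory of shortest odd holes.

First, we order the vertices and consider the first vertex $r$ whose addition creates an odd hole. It remains to find an odd induced path between two neighbours of $r$ in a graph with *no* odd hole. There, parity arguments apply to holes of every length.

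Second, we follow the lexicographically first induced path that can still be completed with either parity, for as long as that is possible. We show that deleting the neighbourhoods of at most four vertices makes it the lexicographically first induced path between its ends. It can therefore be computed. One further vertex fixes the parity, and then any completion will do.

Several ingredients have antecedents, although we prove everything we use.

- The connection between odd holes through a vertex of degree two and odd induced paths is standard; see [8].
- Guessing a few vertices and deleting their neighbourhoods is the basic idea of cleaning [6].
- Lemma 4 is modelled on the proof of Truemper's theorem by Conforti, Gerards and Kapoor [5].
- Lemma 5 is a relative of the heavy edge theorem [3, 3.4], and likewise uses a five-cycle to reduce to a stable set. Its inclusion–exclusion count is familiar from proofs of the Roussel–Rubio lemma [9].

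### Notation and the structural statement

We identify a path or subgraph with its vertex set when convenient. The set $N[X]$ consists of $X$ and all vertices with a neighbour in $X$. Two sets are *anticomplete* if they are disjoint and no edge joins them. The interior of a path $P$ is $P^*$. Juxtaposition denotes concatenation of paths.

The vertices are linearly ordered. The *first* induced $s$–$p$ path is the one whose vertex sequence, read from $s$, is lexicographically least.

**Theorem 2.** *Let $G$ have no odd hole, and let $s,t$ be distinct nonadjacent vertices. Call an induced $s$–$t$ path a* route, *and suppose some route is odd. Then there are a vertex $p$, a set $Z\subseteq V(G)\setminus\{s,t\}$ with $|Z|\le4$, and a vertex $z\in Z$ such that:*

- *the graph $G-(N[Z]\setminus\{p\})$ has a first induced $s$–$p$ path $I$;*
- *some route begins with $Iz$, and every such route is odd.*

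Section 2 deduces Theorem 1 from Theorem 2. Sections 3 and 4 prove Theorem 2.

## 2. The algorithm

**Lemma 3.** *The first induced $s$–$p$ path, if there is one, can be found in time $O(n^2)$.*

*Proof.* Mark $s$ and visit it. To *visit* $v$, mark all its unmarked neighbours, make them the children of $v$, and then visit them recursively in increasing order. This builds a spanning tree of the component of $s$ in time $O(n^2)$.

Let $v_0\dots v_k$ be the first induced $s$–$p$ path. We show by induction that $v_0\dots v_i$ is a path of the tree, and that $v_{i+1},\dots,v_k$ are unmarked when the visit to $v_i$ begins. This holds for $i=0$. If it holds for $i<k$, then $v_{i+1}$ becomes a child of $v_i$, and $v_{i+2},\dots,v_k$ do not.

Suppose some $v_j$ with $j\ge i+2$ is marked before $v_{i+1}$ is visited. Then $v_j$ is a proper descendant of a child $w<v_{i+1}$ of $v_i$. The set $B=N[\{v_0,\dots,v_i\}]$ was entirely marked before $w$ was visited. So the proper descendants of $w$ lie outside $B$, as do $v_j,\dots,v_k$. Hence some induced $w$–$p$ path meets $B$ only in $w$. As a child of $v_i$, the vertex $w$ is nonadjacent to $v_0,\dots,v_{i-1}$. Prefixing $v_0\dots v_i$ therefore gives an earlier induced $s$–$p$ path, a contradiction. ∎

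For a vertex $r$ of the input graph $G$, let $O_r$ be the set of vertices smaller than $r$ and nonadjacent to $r$.

> **Algorithm.** For every vertex $r$, every neighbour $s$ of $r$, every $p\in O_r\cup\{s\}$, and all $z_1,z_2,z_3,z_4\in O_r$ (not necessarily distinct), put $Z=\{z_1,z_2,z_3,z_4\}$ and do the following.
>
> 1. Find the first induced $s$–$p$ path $I$ in $G[O_r\cup\{s\}]-(N[Z]\setminus\{p\})$. Go to the next choice unless $I$ exists and $Iz_1$ is an induced path.
> 2. For each neighbour $t$ of $r$ outside $N[I]$, find a shortest $z_1$–$t$ path $J$ with interior in $O_r\setminus N[I]$, if there is one. If the cycle $rIJr$ is odd, output it and stop.
>
> If nothing is output, report that there is no odd hole.

*Proof of Theorem 1, assuming Theorem 2.* There are at most $n^7$ choices. Step 1 takes time $O(n^2)$ by Lemma 3. So does Step 2: run one breadth-first search from $z_1$ through $O_r\setminus N[I]$, and join each $t$ to a reached neighbour closest to $z_1$. The total time is $O(n^9)$.

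By construction, every cycle $rIJr$ considered is a hole. It remains to show that if $G$ has an odd hole, then one is output.

Choose an odd hole $C$ whose largest vertex $r$ is as small as possible, and let $s,t$ be the neighbours of $r$ in $C$. The graph $G[O_r\cup\{s,t\}]$ has no odd hole, and $C-r$ is an odd route in it. Take $p,Z,z,I$ from Theorem 2, and consider the corresponding choice in the algorithm, with $z_1=z$.

The path $I$ avoids $t$, so Step 1 finds $I$. Some route begins with $Iz$, and $z\ne t$, so $t\notin N[I]$ and Step 2 finds a path $J$ to $t$. Now $IJ$ is a route beginning with $Iz$, so it is odd. Hence $rIJr$ is odd. ∎

## 3. Switches

In this section and the next, $G$ has no odd hole.

A *switch* is a subgraph $\Gamma$ induced on $P\cup P'$, where

- $P$ and $P'$ are induced paths of different parities with the same nonadjacent ends $p,q$; and
- any two induced $p$–$q$ paths in $\Gamma$ with the same first edge, or with the same last edge, have the same parity.

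Put $\Gamma^*=V(\Gamma)\setminus\{p,q\}$. The *corners* are the vertices of $\Gamma$ adjacent to $p$ or $q$. Each of $p,q$ has exactly two neighbours in $\Gamma$, so there are at most four corners.

**Lemma 4.** *Every switch satisfies at least one of the following:*

(i) *after possibly exchanging $p$ and $q$, the graph $\Gamma-p$ is a hole, and the two neighbours of $p$ in it are adjacent;*

(ii) *one of $P,P'$ has length two.*

*Proof.* Suppose (ii) fails, and write $P=p\,x\dots b\,q$ and $P'=p\,x'\dots b'\,q$. The corners $x,b,x',b'$ are distinct, and each lies on only one of the two paths.

Let $u\in P^*$ and $u'\in P'^*$ be equal or adjacent. Suppose $u\ne b$ and $u'\ne x'$. Follow $P$ from $x$ to $u$, and then $P'$ from $u'$ to $b'$. This walk avoids $x'$ and $b$, so $\Gamma$ has an induced $p$–$q$ path with first edge $px$ and last edge $b'q$. That path has the parity of both $P$ and $P'$, which is impossible.

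Thus $u=b$ or $u'=x'$. Symmetrically, $u=x$ or $u'=b'$. Hence $P^*$ and $P'^*$ are disjoint, and the only possible edges between them are $xx'$ and $bb'$. If neither is present, then $\Gamma$ is an odd hole. If both are present, then $\Gamma^*$ induces an odd hole. So exactly one is present, and (i) holds. ∎

A *link* is a path of length at least two that is induced, except that its ends may be adjacent. It is a link *through* $X$ if its interior lies in $X$.

**Lemma 5.** *Let $\Gamma$ be a switch. Let $Y$ be a nonempty set of vertices outside $\Gamma$, each having a neighbour in $\Gamma^*$ but adjacent to no corner. Suppose that:*

(a) *for each $y\in Y$, all $y$–$p$ links through $\Gamma$ have the same parity;*

(b) *for each $y\in Y$, all $y$–$q$ links through $\Gamma$ have the same parity;*

(c) *for distinct nonadjacent $y,y'\in Y$, all $y$–$y'$ links through $\Gamma^*$ have the same parity.*

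*Then $\Gamma$ has only three corners, and some vertex of $\Gamma^*$ is adjacent to every vertex of $Y$.*

*Proof.* The hypotheses are symmetric in $p$ and $q$.

**Step 1: outcome (i) of Lemma 4 is impossible.** Suppose $H=\Gamma-p$ is a hole, necessarily even, and the neighbours $x,x'$ of $p$ in $H$ are adjacent. Take $y\in Y$. Let $v,v'$ be its first and last neighbours on the path from $x$ to $x'$ obtained from $H$ by deleting the edge $xx'$.

If $v$ and $v'$ are adjacent, they are the only neighbours of $y$ in $H$. Neither is $q$, since both neighbours of $q$ are corners. The two ways round $H$ give $y$–$q$ links of total length $|H|+1$, contrary to (b).

Otherwise, the subpaths $x\dots v$ and $v'\dots x'$ have odd total length. Indeed, this total is $|H|-1$ if $v=v'$. If $v\ne v'$, it is three less than the length of the hole $y\,v\dots x\,x'\dots v'\,y$. So the links $y\,v\dots x\,p$ and $y\,v'\dots x'\,p$ have different parities, contrary to (a).

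**Step 2: the remaining shape.** By Lemma 4 we may write
$$P=a_0a_1\dots a_g,\qquad P'=p\,x\,q,$$
where $a_0=p$, $a_g=q$ and $g$ is odd. There are three corners, $a_1$, $a_{g-1}$ and $x$. Every $y\in Y$ has a neighbour in $M=\{a_2,\dots,a_{g-2}\}$; in particular, $M\neq\emptyset$.

Call an edge of $P$ an *$x$-edge* if both its ends are adjacent to $x$. Two consecutive neighbours of $x$ along $P$ are either adjacent or at even distance along $P$, since there is no odd hole. Consequently:

> $(*)$ If $x$ is adjacent to $a_k$ and $a_m$, where $k\le m$, then the number of $x$-edges in $a_k\dots a_m$ has the parity of $m-k$.

In particular, $P$ has an odd number of $x$-edges. Also, $x$ has a neighbour in $M$. Otherwise $x$ would be adjacent to exactly one of $a_1,a_{g-1}$, which is outcome (i).

Fix $y\in Y$. Since $x$ and $y$ both have neighbours in $M$, there is a $y$–$x$ link through $M$. Appending $p$ or $q$ to any such link gives another link. By (a) and (b), it follows that:

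> $(**)$ All $y$–$x$ links through $M$ have one parity. All $y$–$p$ links and all $y$–$q$ links through $\Gamma$ have the other parity.

**Step 3: a minimal counterexample.** Let $S$ be the set of neighbours $a_i\in M$ of $x$ with $i$ even. No two vertices of $S$ are adjacent. We prove that $Y$ has a common neighbour in $S$. Suppose not, and let $Y_0\subseteq Y$ be a minimal nonempty set with no common neighbour in $S$.

Let $y,y'\in Y_0$ be distinct. By minimality, some $w\in S$ is adjacent to $y$ but not $y'$, and some $w'\in S$ is adjacent to $y'$ but not $y$. Since $y\,w\,x\,w'\,y'\,y$ is not a hole, $y$ and $y'$ are nonadjacent. The links $y\,w\,x\,w'\,y'$ and $y\,w\,x$ are even. So (c) and $(**)$ give:

> $(***)$ For distinct $y,y'\in Y_0$, all $y$–$y'$ links and all $y$–$x$ links through $M$ are even.

**Step 4: counting.** Let $E_y$ be the set of $x$-edges with both ends adjacent to $y$. These edges lie within $M$, because $y$ is nonadjacent to $a_1$ and $a_{g-1}$. We claim that
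$$\Bigl|\bigcup_{y\in X}E_y\Bigr|\ \text{ is odd for every nonempty } X\subseteq Y_0. \tag{1}$$

Cut $P$ into edge-disjoint subpaths, called *pieces*, at the vertices of $M$ that have a neighbour in $X$. Each edge of $\bigcup_{y\in X}E_y$ is a piece by itself. Since $P$ has an odd number of $x$-edges, it suffices to show that every other piece has an even number.

Consider the first piece $a_0\dots a_h$. Let $y\in X$ be adjacent to $a_h$, and let $a_i$ be the last neighbour of $x$ in the piece. If $i\ge1$, then
$$y\,a_h\dots a_0\qquad\text{and}\qquad y\,a_h\dots a_i\,x\,q$$
are links, of lengths $h+1$ and $h-i+3$. They have the same parity by $(**)$. Thus $i$ is even in every case, and by $(*)$ the piece has an even number of $x$-edges. The last piece is symmetric.

Now consider any remaining piece $a_i\dots a_j$, which lies in $M$. We may assume that $x$ has at least two neighbours in it; let $a_k$ be the first and $a_m$ the last. Choose $y,y'\in X$ adjacent to $a_i,a_j$ respectively, with $y=y'$ if possible.

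- If $y=y'$, then $j-i\ge2$, since the piece is not an edge of $E_y$. So $y\,a_i\dots a_j\,y$ is a hole.
- If $y\ne y'$, then $y\,a_i\dots a_j\,y'$ is a link through $M$, and is even by $(***)$.

In both cases $j-i$ is even. The links $y\,a_i\dots a_k\,x$ and $y'\,a_j\dots a_m\,x$ have the same parity, by $(**)$ or $(***)$. Hence
$$m-k=(j-i)-(k-i)-(j-m)$$
is even, and by $(*)$ the piece has an even number of $x$-edges. This proves (1).

By inclusion–exclusion,
$$\Bigl|\bigcap_{y\in Y_0}E_y\Bigr|=\sum_{\emptyset\ne X\subseteq Y_0}(-1)^{|X|-1}\Bigl|\bigcup_{y\in X}E_y\Bigr|.$$
The right side is a sum of $2^{|Y_0|}-1$ odd numbers, so it is odd. Thus some edge belongs to $E_y$ for every $y\in Y_0$. Its end of even index is a common neighbour of $Y_0$ in $S$, a contradiction. ∎

## 4. Proof of Theorem 2

If every route is odd, take $p=s$, let $z$ be the second vertex of a route, and put $Z=\{z\}$. So assume that there are routes of both parities.

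**The path $I$.** Call an induced path starting at $s$ *ambiguous* if it is an initial segment of both an odd route and an even route. The one-vertex path $s$ is ambiguous. Starting from it, repeatedly append the smallest vertex that keeps the path ambiguous, until there is no such vertex. Let $I$ be the resulting path, and let $p$ be its last vertex.

**The switch.** Among pairs consisting of an odd route and an even route that both begin with $I$, choose one whose common final segment $W$ is longest. The two routes have different vertices immediately after $p$, since no extension of $I$ is ambiguous. So we can write them as $IPW$ (odd) and $IP'W$ (even), where $P$ and $P'$ run from $p$ to the first vertex $q$ of $W$, and $q$ is nonadjacent to $p$. Put
$$\Gamma=G[P\cup P'],\qquad U=\Gamma^*\cup W.$$

Since both routes are induced, $I-p$ is anticomplete to $U$, and $W-q$ is anticomplete to $\Gamma-q$. Hence $IQW$ is a route for every induced $p$–$q$ path $Q$ in $\Gamma$. Two such paths $Q$ of different parities cannot share their first edge, by the choice of $I$. They cannot share their last edge, by the choice of $W$. So $\Gamma$ is a switch.

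Let $z$ be the second vertex of $P$. The path $Iz$ begins an odd route and is not ambiguous, so every route beginning with $Iz$ is odd. It remains to choose $Z$. If $p=s$, take $Z=\{z\}$. Assume from now on that $p\ne s$, so that $s\notin N[U]$.

**The set $Z$.** Let $Y$ be the set of vertices $y\in N[U]\setminus U$ such that

- $y$ is adjacent to no corner; and
- there is an induced $s$–$y$ path $R_y$ that is not ambiguous and has $R_y-y$ anticomplete to $U\cup\{p\}$.

Note that $p\notin Y$, so $Y$ is disjoint from $\Gamma$. We check the hypotheses of Lemma 5 for the members of $Y$.

*Conditions (a) and (c).* Let $F$ be the component of $G-N[U]$ containing $s$. It contains $I-p$ and every $R_y-y$. So any two vertices of $Y\cup\{p\}$ are joined by an induced path with interior in $F$, which is a single edge if they are adjacent.

For $y\in Y$, this path from $y$ to $p$ closes every $y$–$p$ link through $U$ into an induced cycle. The cycle is not a triangle, because $y$ is adjacent to no corner. It is therefore even, and so all $y$–$p$ links through $U$ have the same parity. This gives (a). The same argument for two nonadjacent vertices of $Y$ gives (c).

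*Each $y\in Y$ has a neighbour in $\Gamma^*$.* Otherwise $y$ has a neighbour in $W$. Go from $y$ to its first neighbour on $W$, back along $W$ to $q$, and then along $P$ or $P'$ to $p$. These are two $y$–$p$ links through $U$ of different parities, which we have just excluded.

*Condition (b).* If $y$ has a neighbour in $W$, take an induced $y$–$q$ path with interior in $W-q$. It closes every $y$–$q$ link through $\Gamma$ into an induced cycle, again not a triangle. So these links have the same parity. If $y$ has no neighbour in $W$, then $R_yQW$ is a route for every $y$–$q$ link $Q$ through $\Gamma$. These links then have the same parity because $R_y$ is not ambiguous.

Let $Z$ consist of the corners, together with the common neighbour supplied by Lemma 5 if $Y\ne\emptyset$. Then
$$z\in Z\subseteq\Gamma^*,\qquad |Z|\le4,\qquad Y\subseteq N[Z].$$

**The path $I$ is first.** Since $Z\subseteq U$, the path $I$ lies in $G-(N[Z]\setminus\{p\})$. Let $R$ be the first induced $s$–$p$ path of this graph, and suppose $R\ne I$. At the first position where they differ, $R$ has a smaller vertex $w$. By the greedy construction of $I$, no initial segment of $R$ containing $w$ is ambiguous.

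In particular, $R$ is not ambiguous. So $R-p$ meets $N[U]$, since otherwise $RPW$ and $RP'W$ would be routes of different parities. Let $y$ be the first vertex of $R$ in $N[U]$. Then $y\notin I$, so the initial segment $R_y$ of $R$ ending at $y$ contains $w$ and is not ambiguous.

The vertices of $R_y-y$ lie outside $N[U]$. They are nonadjacent to $p$, because $R$ is induced and $y$ comes before $p$. Also $y\notin U$, since its predecessor lies outside $N[U]$. Finally, $y\notin N[Z]$ by the choice of $R$, so $y$ is adjacent to no corner. Hence $y\in Y\subseteq N[Z]$, a contradiction.

Thus $R=I$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** By the strong perfect graph theorem [2], running the algorithm on a graph and on its complement recognizes perfect graphs in time $O(n^9)$.
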